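\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{problem}[theo]{Problem}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\SSS}{{\mathbb{S}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal{A}}}
\newcommand{\calH}{{\mathcal{H}}}
\newcommand{\calT}{{\mathcal{T}}}

\begin{document}
\title[Milnor fibres and multiplicity]{The Lipschitz type of the embedded Milnor fibre determines the multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a metric version of Zariski's multiplicity conjecture for all isolated hypersurface singularities, in every dimension. If a bi-Lipschitz, or just quasiconformal, homeomorphism of $(\CC^n,0)$ carries the union of Milnor fibres $\{f\geq 0\}$ onto $\{g\geq 0\}$, then $f$ and $g$ have the same multiplicity, and their generic linear sections give the same set of polar quotients. For a homeomorphism $\varphi$ of this kind which only matches the zero sets, we reach the same conclusion whenever the argument of $g\circ\varphi/f$ varies by less than $\pi(m-1)$, where $m$ is the smaller multiplicity. Nothing is assumed on the tangent cones or on $|g\circ\varphi/f|$. The proof compares two monodromy operators on a local Alexander homology.
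\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Zariski asked whether the embedded topological type of a reduced hypersurface germ $V(f)\subset(\CC^n,0)$ determines its multiplicity $m(f)$~\cite{Zariski}. For isolated singularities the answer is positive in families~\cite{BP}, but counterexamples to the question itself, with isolated singularities, have recently been announced~\cite{OAI1,OAI2}. This brings forward the question of how much metric information is needed. The Metric Zariski Conjecture predicts that $m(f)=m(g)$ whenever a bi-Lipschitz homeomorphism of $(\CC^n,0)$ sends $V(f)$ to $V(g)$. It has been proved for $n\leq 3$ by Fernandes and Sampaio~\cite{FS} and for $n=4$ by Sampaio~\cite{Sampaio4}.

In this paper $n\geq 2$ is arbitrary, and $f,g:(\CC^n,0)\to(\CC,0)$ are holomorphic germs with an isolated critical point. We consider the {\em Milnor fibre germ}
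$$P_f:=f^{-1}([0,\infty))\subset(\CC^n,0).$$
It is the union of the Milnor fibres $\{f=t\}$, $t>0$, with their limit $V(f)$, and its link is a closed page of the Milnor open book. Topologically $P_f$ carries the same information as $V(f)$. Indeed, if the zero sets are ambient homeomorphic then $f$ is topologically right equivalent to $g$ or to $\overline{g(\overline{x})}$ (see~\cite{King,Saeki}), so $P_f$ and $P_g$ are ambient homeomorphic. Thus Zariski's question can equally be asked for $P_f$. We solve its metric version in this form.

\begin{definition}\label{def:tangent}
A homeomorphism germ $\varphi$ of $(\CC^n,0)$ {\em has a tangent map} if there are sequences of positive numbers $r_k,r'_k\to 0$ such that the maps $x\mapsto\varphi(r_kx)/r'_k$ converge, uniformly on compact sets, to a homeomorphism $\psi$ of $\CC^n$.
\end{definition}

The inverse maps then converge to $\psi^{-1}$. Every bi-Lipschitz germ has a tangent map, by the Arzel\`a--Ascoli theorem (as in~\cite{Sampaio16}). So does every quasiconformal germ, by compactness of normalized quasiconformal maps~\cite{Vaisala}. Subanalyticity is not required.

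The {\em polar quotients} of a germ $h$ with an isolated critical point are the ratios $\mathrm{ord}\,h/\mathrm{ord}\,\ell$ along the branches of the critical curve of $(\ell,h)$, for a generic linear form $\ell$~\cite{Teissier}. Let $Q_j(f)$ be the set of all polar quotients of the restrictions of $f$ to generic linear subspaces of dimensions $1,\dots,j$. In particular $Q_1(f)=\{m(f)\}$.

\begin{theo}\label{theo:page}
Let $\varphi$ have a tangent map and satisfy $\varphi(P_f)=P_g$. Then $m(f)=m(g)$. More generally, $Q_j(f)=Q_j(g)$ for $1\leq j\leq n$.
\end{theo}

\begin{theo}\label{theo:osc}
Let $\varphi$ have a tangent map and satisfy $\varphi(V(f))=V(g)$. Put $m=\min\{m(f),m(g)\}$. Suppose that, near the origin and outside $V(f)$, the argument of $g\circ\varphi/f$ has a continuous determination with values in an interval of length less than $\pi(m-1)$. Then the conclusions of Theorem~\ref{theo:page} hold.
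\end{theo}

In particular, in any dimension, the multiplicity of an isolated singularity is determined by each of the following:
\begin{enumerate}
\item the ambient bi-Lipschitz, or quasiconformal, type of its Milnor fibre germ;
\item the bi-Lipschitz, or quasiconformal, type of its Milnor fibration $f/|f|$;
\item its quasiconformal right equivalence class.
\end{enumerate}
The first classification is tame: polynomials of bounded degree fall into finitely many classes, by Lipschitz stratification~\cite{Parusinski}. Bi-Lipschitz right equivalence, in contrast, has moduli~\cite{HP}.

We do {\em not} prove the Metric Zariski Conjecture in its usual form, where only the zero set is preserved. Theorem~\ref{theo:osc} proves it for isolated singularities under a bound on the variation of one angle.

Let us compare with earlier work. The results of~\cite{FS,Sampaio4} pass to the tangent cone. They allow non-isolated singularities, but need the components of the cone to have singular loci of dimension at most two. The case of multiplicity two is also known, by work of Fernandes, Jelonek and Sampaio (see the introduction of~\cite{Sampaio4}). The difficulty comes from components whose Milnor fibre has Euler characteristic zero. In higher codimension the degree of a cone is not even a bi-Lipschitz invariant~\cite{BFSV}. The theorems of Risler--Trotman~\cite{RT} and Comte--Milman--Trotman~\cite{CMT} hold in all dimensions, but their hypotheses compare $|g\circ\varphi|$ with $|f|$ and $|\varphi(x)|$ with $|x|$. We assume neither comparison.

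The proof goes as follows. To an open subset $O$ of $\CC^n\setminus\{0\}$ we attach the Alexander module of the part of $\CC^n\setminus V(f)$ which lies in $rO$, in the limit $r\to 0$. A full turn of the Hopf flow acts on it by an operator $H_f$, whose eigenvalues have the form $\zeta s^q$, where $s$ is the deck transformation, $\zeta$ is a root of unity and $q\geq m(f)$. The homeomorphism $\varphi$ makes $H_f$ and $H_g$ act on the same modules. Both act trivially on the module of the whole space. By descending induction along a generic flag we deduce that $(H_f-H_g)x$ is divisible by $H_g-1$, for suitable cycles $x$ made of Lefschetz thimbles. The quotient can be represented both above and below one page of the Milnor fibration, and this forces it to vanish.

The construction is inspired by the Moderately Discontinuous Homology of Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio~\cite{MDH} at rate $b=1$. There, displacements of order $o(|x|)$ are neglected. Here they are not: $H_f$ is induced by such a displacement, and is the invariant that we study. Our modules are a homological form of Verdier's specialization~\cite{Verdier}, applied to the Alexander local system (compare~\cite{Sabbah}). The model of the monodromy is A'Campo's~\cite{ACampo}, also used in~\cite{BP}. The slices and their polar quotients come from L\^e and Teissier~\cite{Le,Teissier}. The new ingredient is the comparison of the two monodromies.

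\section{Local Alexander homology}

\subsection{Setting}
Homology has coefficients in $\FF_2$. We put $A:=\FF_2[s,s^{-1}]$ and $K:=\FF_2(s)$, and $\SSS$ is the unit sphere of $\CC^n$. We use freely subanalytic triangulations, and the fact that a compact subanalytic pair is a deformation retract of its small neighbourhoods.

Fix a resolution $X\to(\CC^n,0)$, an isomorphism outside the origin, on which the maximal ideal is invertible and $f$ defines a simple normal crossing divisor. Let $E_0$ be the strict transform of $V(f)$ and $E=E_1\cup\dots\cup E_l$ the exceptional divisor. Let $a_i$ and $N_i$ be the orders of the maximal ideal and of $f$ along $E_i$. So $a_0=0$, $N_0=1$, and
$$q_i:=N_i/a_i\geq m(f)\qquad (1\leq i\leq l).$$

Let $\hat X$ be the real oriented blow up of $X$ along $E_0\cup E$. It is a manifold with corners, obtained by passing to polar coordinates, with radius $\rho_i$, in a local equation of each $E_i$. We denote by $B\subset\hat X$ the preimage of $E$, which is compact, and by $B_i\subset B$ the part over $E_i$, for $0\leq i\leq l$.

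The maps $x/|x|$ and $f/|f|$ extend real analytically to $\hat X$. We call the first extension $\nu:\hat X\to\SSS$. The second one defines an infinite cyclic cover of $\hat X$, with a real function $\theta=\theta_f$ such that $f/|f|=e^{2\pi i\theta}$. The deck transformation $s$ adds $1$ to $\theta$. For a space $W$ mapping to $\hat X$ we write $H_*(W;A)$ for the homology of the induced cover. Chains are always taken in this cover.

The circle $\RR/\ZZ$ acts on the face over $E_i$ by rotating the normal direction. We call it the {\em $i$-th circle}. These actions commute. Rotation of the $i$-th circle by $t$ turns $\nu$ by the angle $2\pi a_it$, and lifts to the cover adding $N_it$ to $\theta$.

\begin{lema}\label{lem:collar}
For small $\epsilon$ there is a homeomorphism $c$ from $B\times[0,\epsilon)$ onto $\{|x|<\epsilon\}\subset\hat X$, with $c(p,0)=p$ and $|c(p,r)|=r$, which preserves $f/|f|$ and the face over $E_0$.
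\end{lema}
\begin{proof}
Near a point of $B$ choose coordinates in which $f$ is a monomial, and take the sum of the fields $\partial/\partial\rho_i$ over the exceptional components through the point. This field points strictly inwards along the exceptional faces, is tangent to the face over $E_0$, and annihilates $\theta$. A partition of unity gives a global field with these properties. Locally $|x|$ equals $\prod\rho_i^{a_i}$ times a smooth positive function, so it increases strictly along the trajectories near $B$. Parametrize the trajectories by $|x|$.
\end{proof}

In the same way the fields $\partial/\partial\rho_0$ give an arbitrarily small deformation of $B$ into $B\setminus B_0$ which preserves $\theta$.

\subsection{The modules and their two filtrations}

\begin{definition}
For $O\subset\CC^n\setminus\{0\}$ put $B(O):=\{(p,r)\in B\times\RR_{>0}: r\nu(p)\in O\}$. The {\em local Alexander homology} of a pair $(O,O')$ is
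$$\calH^f_*(O,O'):=H_*(B(O),B(O');A).$$
We omit $f$ when it is clear, and we write $\calH_K:=\calH\otimes_AK$.
\end{definition}

We only use open pairs and compact subanalytic pairs. On open pairs $\calH$ has long exact sequences, excision and Mayer--Vietoris sequences, and commutes with increasing unions. If $(D,D')$ is a compact subanalytic pair and $D^\delta$ denotes the open $\delta$-neighbourhood of $D$ in $\CC^n$, then
\begin{equation}\label{eq:thick}
\calH_*(D,D')\cong\calH_*(D^\delta,D'^\delta)\qquad\text{for small }\delta.
\end{equation}
The same holds if we restrict to a given level $\theta=a$.

\begin{definition}
A class $z\in\calH_K(O,O')$ {\em lies above} $a\in\RR$ if $uz$ is represented by a relative cycle contained in $\{\theta\geq a\}$, for some $u\in\FF_2[s]$ with constant term $1$. It {\em lies below} $a$ if the same holds with $\{\theta\leq a\}$ and $u\in\FF_2[s^{-1}]$.
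\end{definition}

Each condition defines a subgroup. Every class lies above some number and below some number.

\begin{remark}\label{rem:integral}
If the module containing $z$ is torsion free and $z\in\calH_k(O,O')$, then we can take $u=1$. Indeed, write $1=wu+s^ew'$ with $w,w'\in\FF_2[s]$ and $e$ large. Then both terms of $z=w(uz)+s^ew'z$ are represented in $\{\theta\geq a\}$. The other case is symmetric.
\end{remark}

\subsection{Supports}
By a {\em summand} we mean a direct summand $\calT$ of $\calH_K$ on open pairs, whose projector commutes with inclusions and boundary maps. Its {\em support} is the complement in $\CC^n\setminus\{0\}$ of the union of the open sets on all of whose open subsets $\calT$ vanishes.

\begin{lema}\label{lem:support}
There is a stratification of $\CC^n\setminus\{0\}$ by connected complex algebraic cones with the following property. For any summand $\calT$, its value $\calT_x$ on small balls around $x$ is independent of the radius, and the set $\{x:\calT_x\neq0\}$ is a union of strata. The closure of this set is the support of $\calT$, and $\calT$ vanishes on every open set which misses it.
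\end{lema}
\begin{proof}
The dual of $\calH_K(O)$ is the hypercohomology on $O$ of the direct image of a rank one local system under $B\times\RR_{>0}\to\CC^n\setminus\{0\}$. This map factors through the tautological $\CC^*$-bundle pulled back by $E\to\PP^{n-1}$. The first factor is proper, and is a fibre bundle over each normal crossing stratum. The second one is proper, holomorphic and $\CC^*$-equivariant. So the direct image is constructible for a stratification by algebraic cones. Hence the inclusion of a smaller ball centred on the same stratum into a small ball around $x$ induces an isomorphism on $\calH_K$, and therefore on $\calT$.

Suppose that $\calT_x=0$ for all $x\in O$, and triangulate $O$ compatibly with the strata. The cohomology of a constructible complex on the open star of a simplex is its stalk at the points of that simplex~\cite[Section 8.1]{KS}. So $\calT$ vanishes on open stars. Non-empty intersections of open stars are open stars, and Mayer--Vietoris gives $\calT(O)=0$.
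\end{proof}

\section{The Hopf monodromy}

\subsection{Definition}
Let $\Delta$ be the standard simplex in $\RR^l$. Following A'Campo, consider
$$\calA(O):=\{(p,r,v)\in B(O)\times\Delta:\ v_i=0\text{ if }p\notin B_i\}.$$
The projection to $B(O)$ is proper and its fibres are simplices. So it induces an isomorphism in homology, also after imposing a bound on $\theta$.

Let $\Theta_t$ rotate the $i$-th circle by $tv_i/a_i$, for all $i\geq 1$ at once. This is a continuous flow, which maps $\calA(O)$ onto $\calA(e^{2\pi it}O)$. We lift it to a flow on the cover.

\begin{definition}
The {\em Hopf monodromy} $H=H_f$ is the automorphism of $\calH_*(O,O')$ induced by $\Theta_1$.
\end{definition}

It is $A$-linear and commutes with inclusions and boundary maps. It is the identity on $\calH_*(\CC^n\setminus\{0\})$, where the flow is an isotopy.

\begin{lema}\label{lem:commute}
Any operator $T$ on $\calH_*$ which commutes with inclusions of open pairs commutes with $H$.
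\end{lema}
\begin{proof}
A class of $(O,O')$ comes from a class $z$ of a relatively compact open pair $(P,P')$. Put $z_t:=\Theta_{-t}T\Theta_tz\in\calH_*(P,P')$. If $t'$ is close to $t$, then $\Theta_t$ and $\Theta_{t'}$ induce the same map from $\calH_*(P,P')$ to $\calH_*(e^{2\pi it}O,e^{2\pi it}O')$. In the latter module we get
$$\Theta_tz_t=T\Theta_tz=T\Theta_{t'}z=\Theta_{t'}z_{t'}=\Theta_tz_{t'}.$$
So the image of $z_t$ in $\calH_*(O,O')$ is constant. Compare $t=0$ and $t=1$.
\end{proof}

\subsection{Slopes}
The monodromy has many representatives. Let $W\subset\calA(O)$ be defined by conditions on $v$ and on membership in the faces $B_i$. A {\em weight} on $W$ is a continuous function $w=w(v)$, with values in $\Delta$, such that $w_i=0$ at the points of $W$ outside $B_i$. Rotating each circle by $w_i/a_i$ gives a homeomorphism $\Theta^w$ of the cover of $W$. It preserves $\nu$, $r$ and $v$, and adds $\sum w_iq_i$ to $\theta$. Linear interpolation between $w$ and $v$ shows that $\Theta^w$ is homotopic to $\Theta_1$, by a homotopy which preserves $\nu$, $r$ and $v$.

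Fix a common multiple $N$ of $a_1,\dots,a_l$.

\begin{lema}\label{lem:slopes}
There is a natural decomposition $\calH_K=\bigoplus_q\calH_q$, indexed by $q\in\{q_1,\dots,q_l\}$, such that $H^N-s^{Nq}$ is nilpotent on $\calH_q$. We say that the classes in $\calH_q$ have {\em slope} $q$. Over a compact subanalytic pair, a class represented in
$$B^{>\tau}:=B_0\cup\bigcup_{q_i>\tau}B_i$$
only has components of slope greater than $\tau$.
\end{lema}
\begin{proof}
If $W$ lies over $B_i$ with $i\geq1$, take as a weight the $i$-th vertex of $\Delta$. The $a_i$-th power of $\Theta^w$ is then $s^{N_i}$, so $H^N=s^{Nq_i}$ on the homology of $W$, absolute or relative to $O'$. If $W$ lies over $B_0$, the $0$-th circle gives a homotopy from the identity to $s$, so this homology is torsion. Suppose now that $W$ has a finite open, or closed subanalytic, cover by such sets, with indices in $J$. By Mayer--Vietoris, its homology tensored with $K$ is annihilated by a product of powers of the polynomials $H^N-s^{Nq_i}$, $i\in J\setminus\{0\}$. For different values of $q_i$ these are coprime in $K[H]$. Both assertions follow, using the covers by the sets $\{v_i>0\}$ and by the faces $B_i$, respectively.
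\end{proof}

\begin{prop}\label{prop:estimates}
If $z\in\calH_K(O,O')$ lies above $a$, so does each of its components $z_q$, and $H^kz_q$ lies above $a+kq$ for every $k\in\ZZ$. The same holds with ``below'' in place of ``above''.
\end{prop}
\begin{proof}
We treat ``below'', the other case being symmetric. Let $\tau$ be different from all $q_i$. Define $\calA^-$, $\calA^+$ and $\calA^0$ in $\calA(O)$ by $\sum v_iq_i\leq\tau$, $\geq\tau$ and $=\tau$. On $\calA^-$ we have the weight $v^-$, obtained from $v$ by deleting the coordinates with $q_i>\tau$ and normalizing. Likewise we have $v^+$ on $\calA^+$. The set $\calA^-$ is covered by the sets $\{v_i>0\}$ with $q_i<\tau$. So, by the previous proof, its homology has slopes less than $\tau$. That of $\calA^+$ has slopes greater than $\tau$. Both conclusions apply to $\calA^0$, whose homology is therefore torsion.

On $\calA^0$ let $\Xi_t$ rotate the $i$-th circle by $t(v_i^--v_i^+)/a_i$. This flow preserves $\nu$ and $r$, and decreases $\theta$ at a speed bounded away from zero.

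We may assume that $z$ is a relative cycle in $\{\theta\leq a\}$. We compute modulo chains over $O'$. Subdivide $z=z_1+z_2$, with $z_1$ in $\calA^-$ and $z_2$ in $\calA^+$. Their common boundary $\gamma$ is a cycle in $\calA^0$. Hence $u\gamma=\partial d$ for a chain $d$ in $\calA^0$ and some $u\in\FF_2[s^{-1}]$ with constant term $1$. Let $e$ be the sum of $\Xi_t d$ and of the trace of $u\gamma$ under the flow up to time $t$. Then $\partial e=u\gamma$, and $e$ lies in $\{\theta\leq a\}$ if $t$ is large. Thus
$$uz=(uz_1+e)+(uz_2+e)$$
is a sum of cycles in $\calA^-\cap\{\theta\leq a\}$ and $\calA^+\cap\{\theta\leq a\}$. These are its parts of slope less than $\tau$ and greater than $\tau$. Varying $\tau$ we see that every $z_q$ lies below $a$.

Now apply this to $z_q$. If $\tau$ is slightly larger than $q$, the resulting representative lies in $\calA^-$, where $\Theta^{v^-}$ adds at most $q$ to $\theta$. So $Hz_q$ lies below $a+q$. If $\tau$ is slightly smaller than $q$, it lies in $\calA^+$, where the inverse of $\Theta^{v^+}$ subtracts at least $q$. So $H^{-1}z_q$ lies below $a-q$. Iterate.
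\end{proof}

\section{Functoriality for homeomorphisms with a tangent map}

\begin{prop}\label{prop:funct}
Let $\varphi$ have a tangent map $\psi$ and send $V(f)$ onto $V(g)$. Suppose that it lifts to the cyclic covers of the complements, commuting with $s$, and that $\theta_g\circ\varphi-\theta_f$ is bounded. Then there are $A$-linear isomorphisms
$$\Phi:\calH^f_*(O,O')\to\calH^g_*(\psi(O),\psi(O'))$$
for all open pairs, commuting with inclusions and boundary maps. If $\varphi$ maps $\{\theta_f\geq a\}$ into $\{\theta_g\geq a'\}$, then $\Phi$ takes classes lying above $a$ to classes lying above $a'$. The same holds for ``below'', and for $\varphi^{-1}$ and $\Phi^{-1}$.
\end{prop}
\begin{proof}
By the observation after Lemma~\ref{lem:collar} we may use only chains which avoid $B_0$. For $p\notin B_0$ define $\Phi_k(p,r)=(p',r')$ by
$$\varphi(c_f(p,r_kr))=c_g(p',r'_kr'),$$
where $c_f$ and $c_g$ are the collars. If $r$ stays in a compact subset of $\RR_{>0}$, this is defined for large $k$, and $r'\nu(p')-\psi(r\nu(p))\to0$ uniformly. The inverse maps have the same property with $\psi^{-1}$. Since the collars preserve $\theta$, the lift of $\Phi_k$ obeys the same bounds on $\theta$ as the lift of $\varphi$.

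Fix a non-principal ultrafilter on the positive integers. Let $z$ be a relative cycle over $(O,O')$. For large $k$ all the cycles $\Phi_k(z)$ lie over one compact subanalytic pair contained in $(\psi(O),\psi(O'))$, with $\theta$ in one compact interval. This part of the cover is a compact subanalytic pair, so its homology over $\FF_2$ is a finite set. Hence the class of $\Phi_k(z)$ is constant for $k$ in a set of the ultrafilter. We define $\Phi(z)$ to be its image in $\calH^g_*(\psi(O),\psi(O'))$.

A bounding chain is treated in the same way, so $\Phi$ is well defined. Linearity, naturality and the assertions on $\theta$ follow from the construction. Let $w$ represent $\Phi(z)$. For $k$ in a set of the ultrafilter, $w$ and $\Phi_k(z)$ are homologous over a compact pair independent of $k$. By uniform convergence $\Phi_k^{-1}(w)$ is homologous to $z$ over $(O,O')$ when such a $k$ is large. So the same construction for $\varphi^{-1}$ gives the inverse of $\Phi$.
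\end{proof}

\section{The local Alexander homology of polar slices}

In this section we consider only the germ $g$.

\subsection{Generic flags and thimbles}
Given linear coordinates $z_1,\dots,z_n$, put
$$\Pi_j:=\{z_{j+1}=\dots=z_n=0\},\qquad S_j:=\SSS\cap\Pi_j,\qquad D_j:=S_j\cap\{z_j\in\RR_{\geq0}\}.$$
Thus $D_j$ is a hemisphere with boundary $S_{j-1}$, and $S_0=\emptyset$. For $1\leq j\leq n$ we define
$$L_j:=\calH_{j-1}(D_j,S_{j-1}).$$

We choose the coordinate hyperplanes generically. By Bertini's theorem each $z_j$ has order $a_i$ along $E_i$, and their strict transforms form a normal crossing divisor with $E_0\cup E$. Moreover each $\Pi_j$ meets the closures of the strata of Lemma~\ref{lem:support} in the expected dimension.

The germ $g|_{\Pi_j}$ has an isolated critical point. Let $\mu_j$ be its Milnor number, and put $\mu_0=1$. For small $\eta>0$, the function $g$ has $\mu_{j-1}$ critical values on $\Pi_j\cap\{z_j=\eta\}$ near the origin, counted with Milnor numbers. They are asymptotic to $\gamma_i\eta^{e_i}$, where $\gamma_i\neq0$ and the $e_i$ are the polar quotients of $g|_{\Pi_j}$. The formula of L\^e and Teissier~\cite{Le,Teissier} reads
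\begin{equation}\label{eq:LT}
\textstyle\sum_ie_i=\mu_j+\mu_{j-1}.
\end{equation}

Near $B$ the set $\nu^{-1}(D_j)$ is a manifold with corners, transverse to the faces of $\hat X$. Indeed, where $z_k/|x|$ vanishes it is a non-vanishing multiple of a normal crossing coordinate, and where $z_j/|x|\neq 0$ the circle actions move its argument. These actions also show that $\theta$ is a submersion on the faces of $\nu^{-1}(S_j)$ contained in $B$. We multiply each $z_j$ by a generic complex number of modulus one, so that for every {\em rational} $a$:
\begin{itemize}
\item no $\gamma_i$ has argument $2\pi a$;
\item the level $\theta=a$ is transverse to the faces of $\nu^{-1}(D_j)$ near $B$.
\end{itemize}
The first condition excludes countably many choices. The second one holds for almost all choices, by Sard's theorem for $\arg z_j$ on the faces of $\{\theta=a\}\cap\nu^{-1}(S_j\setminus S_{j-1})$.

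For small $\epsilon$ the set $\nu^{-1}(D_j)\cap\{|x|<\epsilon\}$ retracts by deformation onto its intersection with $B$. Removing boundary faces from a manifold with corners does not change its homotopy type. Hence $\calH_*(D_j)$ is the homology of the cyclic cover of the germ
$$G_j:=\{x\in\Pi_j:\ z_j\geq0,\ g\neq0\}.$$
The same identification holds on each rational level $\theta=a$, and for $S_j$. In particular $\calH_*(S_j)$ is the homology of the Milnor fibre of $g|_{\Pi_j}$.

We recall the Picard--Lefschetz description of slices (see~\cite{Le,Looijenga}). Let $\ell$ be a non-zero linear form on $\Pi_j$ such that $g|_{\ker\ell}$ has an isolated critical point. For $\beta'\ll\beta\ll\epsilon\ll1$, the map $(\ell,g)$ on
$$U:=\{x\in\Pi_j:\ |x|\leq\epsilon,\ |\ell|<\beta',\ |g|<\beta\}$$
is proper, and is a locally trivial fibration outside its discriminant curve, which meets the axes only at the origin. As usual these neighbourhoods compute the same homotopy types as small balls~\cite{Durfee}. For $0<\eta<\beta'$ and $0<r\leq\beta$ let $W(r)\subset\hat X$ be the preimage of $U\cap\{\ell=\eta,\ |g|<r\}$, and let $T\subset W(r)$ be the part over $V(g)$.

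\begin{lema}\label{lem:PL}
The homology $H_*(W(r),T;A)$ is concentrated in degree $j-1$. There it is free, of rank the number of critical values of $g$ on $W(r)$, counted with Milnor numbers, and it injects into $H_{j-1}(W(\beta),T;A)$. It is generated by cycles on each of which $\theta$ is constant.
\end{lema}
\begin{proof}
On the cover, $(|g|,\theta)$ is a proper map to $[0,r)\times\RR$, and a fibration outside the lifts of the critical values. The base retracts onto the union of $\{0\}\times\RR$ and of the segments of constant $\theta$ through these points. Up to homotopy, the preimage of such a segment is obtained from the fibre over its origin by attaching, for each critical point, as many $(j-1)$-cells as its Milnor number. Increasing $r$ only adds further $(j-1)$-cells.
\end{proof}

If $w$ is a cycle of $(W(r),T)$, let $\kappa(w)$ be the sum of $(s-1)w$ and of the trace of $\partial w$ under one full turn of the $0$-th circle. It is an absolute cycle. This defines a homomorphism
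$$\kappa:H_*(W(r),T;A)\to H_*(W(r);A),$$
which commutes with inclusions of slices. Its composition with the map back to relative homology is $s-1$, so it is injective. If $\theta=\alpha$ on $w$, then $\alpha\leq\theta\leq\alpha+1$ on $\kappa(w)$.

\subsection{The structure of $L_j$}

\begin{prop}\label{prop:slices}
For $1\leq j\leq n$ the following hold.
\begin{enumerate}[(a)]
\item The module $L_j$ is free of rank $\mu_{j-1}$. The space $\calH_K(D_j)$ is concentrated in degree $j-1$, where it equals $L_j\otimes K$.
\item Given a positive integer $M$, let $\delta$ be small enough. If $y\in L_j=\calH_{j-1}(D_j^\delta,S_{j-1}^\delta)$ lies both above and below a number $a\in\frac1M\ZZ$, then $y=0$.
\item The kernel of $L_j\to\calH_{j-1}(S_j,S_{j-1})$ is $(H-1)L_j$.
\item The slopes of $L_j\otimes K$, with their multiplicities, are the numbers $e_i$.
\end{enumerate}
\end{prop}
\begin{proof}
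Take $\ell=z_j$. For rational $a$, the quadrant $\{z_j\geq0,\ e^{-2\pi ia}g>0\}$ misses the discriminant near the origin. So the level $\theta=a$ of $G_j$ retracts by deformation onto its part in $\{z_j=0\}$. Therefore the level $\theta=a$ of the pair $(B(D_j),B(S_{j-1}))$ is acyclic. Cutting along all integer levels we see that $L_j$ is the direct sum of the translates of a vector space, and so it is free.

For small $\delta$ the levels $a\in\frac1M\ZZ$, which are finitely many modulo $s$, are also acyclic over $(D_j^\delta,S_{j-1}^\delta)$. By Mayer--Vietoris, $L_j$ is the direct sum of the homologies of the parts $\{\theta\geq a\}$ and $\{\theta\leq a\}$. Together with Remark~\ref{rem:integral} this gives (b).

The slices $W(\beta)$ form a trivial family for $0<\eta<\beta'$, so $H_*(W(\beta);A)=\calH_*(D_j)$. The modules $H_*(T;A)$ and $\calH_*(S_{j-1})$ are torsion. Now Lemma~\ref{lem:PL} completes (a).

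The flow $\Theta_t$ identifies $\calA(S_j\setminus S_{j-1})$ with the mapping torus of $\Theta_1$ on $\calA(D_j\setminus S_{j-1})$. Assertion (c) is part of the resulting Wang sequence.

For (d), let $\tau>0$ be different from all $q_i$ and $e_i$. At a point of $B$ outside $B^{>\tau}$, the function $|g|/|x|^\tau$ is comparable to $\prod\rho_i^{N_i-\tau a_i}$ and tends to infinity. Hence, for any constant $C_0$,
\begin{equation}\label{eq:deep}
\text{the closure of }\{|g|\leq C_0|x|^\tau,\ x\neq0\}\text{ in }\hat X\text{ meets }B\text{ inside }B^{>\tau}.
\end{equation}
On $W(\eta^\tau)$ we have $|g|\leq|x|^\tau$. So for small $\epsilon$ this set lies in a neighbourhood which retracts onto $B^{>\tau}\cap\nu^{-1}(D_j)$. By Lemmas~\ref{lem:slopes} and~\ref{lem:PL}, for small $\eta$ the classes $\kappa(w)$ of $W(\eta^\tau)$ span a subspace of dimension $\#\{i:e_i>\tau\}$ with slopes greater than $\tau$. Thus, in increasing order, each slope is at least the corresponding $e_i$.

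The eigenvalues of $H$ on the part of slope $q$ are roots of unity times $s^q$. So the dimension of $L_j/(H-1)L_j$ over $\FF_2$, which is the degree of $\det(H-1)$, is the sum of the slopes. By (c) it is at most $\dim\calH_{j-1}(S_j,S_{j-1})$. The Milnor fibres are bouquets of spheres, so this is at most $\mu_j+\mu_{j-1}$. By~(\ref{eq:LT}) all the inequalities are equalities.
\end{proof}

The next proposition links two consecutive slices. It is the inductive step of the main proof.

\begin{prop}\label{prop:generators}
Let $\tau$ be a slope of $L_j\otimes K$, and let $\delta$ be small. The part of slope at least $\tau$ of $L_j\otimes K$ is spanned by the images of classes $x\in\calH_{j-1}(D_j^\delta)$ with the following properties:
\begin{enumerate}
\item $x$ is represented by a cycle in $\{\alpha\leq\theta\leq\alpha+1\}$, for some $\alpha$ depending on $x$;
\item if $j<n$, the image of $x$ in $\calH_{j-1}(S_j^\delta)$ is the boundary of an element of $L_{j+1}$ whose components have slope at least $\tau$.
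\end{enumerate}
\end{prop}
\begin{proof}
Choose $0<\tau'<\tau$ with no $q_i$ in $[\tau',\tau)$. Consider the slice $W=W(\eta^{\tau'})$ in $\Pi_j\cap\{z_j=\eta\}$ and the generators $w$ given by Lemma~\ref{lem:PL}. We take for $x$ the cycles $\kappa(w)$, projected to $B=B\times\{1\}$ along the collar. For small $\epsilon$ the projection moves $\nu$ by less than $\delta$, and it preserves $\theta$. This gives (1). These classes span the required subspace by the proof of Proposition~\ref{prop:slices}(d).

Let $j<n$. Before choosing $\epsilon$, fix a small $t>0$ and put $\ell:=z_{j+1}+tz_j$ on $\Pi_{j+1}$. Then $g|_{\ker\ell}$ has an isolated critical point, and the tilted hemisphere $D':=S_{j+1}\cap\{\ell\geq0\}$ satisfies
$$D_j\subset D'\subset D_{j+1}^\delta.$$
Let $(W',T')$ be the slice in $\Pi_{j+1}$ given by $\ell=t\eta$ and $|g|<\eta^{\tau'}$. It contains $(W,T)$. By Lemma~\ref{lem:PL} its homology is concentrated in degree $j$, so $w$ vanishes there. Since $\kappa$ is natural, $\kappa(w)=\partial d$ for a chain $d$ in $W'$.

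On $W'$ we have $|x|\geq t\eta/\|\ell\|$, so $|g|\leq C_0|x|^{\tau'}$ with $C_0$ independent of $\epsilon$ and $\eta$. By~(\ref{eq:deep}), if $\epsilon$ is small, the pair $(W',W)$ can be moved by a small homotopy into the pair
$$\big(B^{>\tau'}\cap\nu^{-1}(D'),\ B^{>\tau'}\cap\nu^{-1}(D_j)\big).$$
So the projection of $d$ defines an element of $\calH_j(D_{j+1}^\delta,S_j^\delta)=L_{j+1}$, with boundary $x$, whose slopes are at least $\tau$ by Lemma~\ref{lem:slopes}.
\end{proof}

\begin{lema}\label{lem:detect}
Let $\calT$ be a non-zero summand of $\calH_K$, with support of complex dimension $k$. Then $n-k+1$ is the smallest $j$ for which $\calT$ contributes to $L_j\otimes K$.
\end{lema}
\begin{proof}
By Proposition~\ref{prop:slices}(a) the contribution is $\calT(D_j^\delta)$. If $j\leq n-k$, then $D_j$ misses the support and Lemma~\ref{lem:support} applies. If $j=n-k+1$, then $D_j$ meets the support in a non-empty finite set of points $x_i$, with $\calT_{x_i}\neq0$. Choose disjoint small balls $O_i$ around them. For small $\delta$, excision gives $\calT(D_j^\delta)=\bigoplus_i\calT(D_j^\delta\cap O_i)$. Each term is non-zero, because the isomorphism from the value of $\calT$ on a smaller ball to $\calT(O_i)$ factors through it.
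\end{proof}

\section{Invariance of the multiplicity}

We prove Theorems~\ref{theo:page} and~\ref{theo:osc} together. Put $m=\min\{m(f),m(g)\}\geq2$.

\subsection{The two monodromies}
In Theorem~\ref{theo:osc} the hypothesis gives a lift of $\varphi$ to the cyclic covers such that
\begin{equation}\label{eq:osc}
u_0\leq\theta_g\circ\varphi-\theta_f\leq u_0+C,\qquad 2C<m-1,
\end{equation}
for some constants $u_0$ and $C$.

In Theorem~\ref{theo:page} we have $\varphi(V(f))=V(g)$, since $V(f)\setminus\{0\}$ is the boundary of the manifold $P_f\setminus\{0\}$. The germ $\{f>0\}$ is connected, so $\varphi$ either preserves or reverses its coorientation. In the second case we replace $g$ by $\overline{g(\overline x)}$ and $\varphi$ by $\overline\varphi$, which does not change the sets $Q_j$. The cyclic covers are obtained by cutting along $P_f$ and $P_g$ and gluing copies. Hence $\varphi$ has a lift, commuting with $s$, such that
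\begin{equation}\label{eq:page}
\varphi\{\theta_f\geq k\}=\{\theta_g\geq k\},\qquad\varphi\{\theta_f\leq k\}=\{\theta_g\leq k\}\qquad\text{for all }k\in\ZZ.
\end{equation}

In both cases Proposition~\ref{prop:funct} applies, and we use $\Phi$ to identify $\calH^f$ with $\calH^g$. The operators $H_f$ and $H_g$ commute by Lemma~\ref{lem:commute}. So $\calH_K$ is the direct sum of summands $\calH_{q,q'}$, of slope $q$ for $f$ and $q'$ for $g$. Choose generic coordinates for each of the two germs. By~(\ref{eq:thick}) both operators act on the modules $L_j^f$ and $L_j^g$.

\begin{theo}\label{theo:equal}
The operator $Z:=H_f-H_g$ vanishes on $L_j^f$ and $L_j^g$ for every $j$.
\end{theo}
\begin{proof}
Suppose not. Let $\tau$ be the largest number such that $Z$ is non-zero on the part of $f$-slope $\tau$ of some $L_j^f\otimes K$, or on the part of $g$-slope $\tau$ of some $L_j^g\otimes K$. Conditions~(\ref{eq:osc}) and~(\ref{eq:page}) are symmetric in $f$ and $g$, so we may assume that the second alternative occurs. We take the largest $j$ for which it does, and we write $L_j=L_j^g$.

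If $q\neq q'$ then $H_f^k-H_g^k$ is invertible on $\calH_{q,q'}$ for sufficiently divisible $k$, and hence so is $Z$. By Lemma~\ref{lem:detect} a non-zero summand contributes to a slice of $f$ and to a slice of $g$. Therefore
\begin{equation}\label{eq:bound}
\calH_{q,q'}\neq0\ \text{ and }\ q\neq q'\quad\Longrightarrow\quad q,q'\leq\tau.
\end{equation}

\textsc{Step 1: divisibility.} Let $b$ be the denominator of $\tau$. Fix a multiple $M$ of $b$, with $1/M<m-1-2C$ in case~(\ref{eq:osc}). Let $\delta$ be small as in Proposition~\ref{prop:slices}(b), and let $x$ be one of the classes of Proposition~\ref{prop:generators}.

We claim that $Zx$ vanishes in $\calH_{j-1}(S_j^\delta)$. If $j=n$ this module is $\calH_{n-1}(\CC^n\setminus\{0\})$, where both monodromies are the identity. If $j<n$, the image of $x$ is the boundary of an element of $L_{j+1}$ with $g$-slopes at least $\tau$. This element is annihilated by $Z$, by the choice of $\tau$ and $j$ and because $L_{j+1}$ is free. This proves the claim. By Proposition~\ref{prop:slices}(c),
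$$Zx=(H_g-1)y\qquad\text{for some }y\in L_j.$$

Let $x'\in L_j\otimes K$ be the component of $x$ of $g$-slope $\tau$. The other components have larger slope, so $Zx=Zx'$. Since $H_g-1$ is invertible over $K$, the class $y$ has $g$-slope $\tau$. For every $k>0$ we have
$$y=H_g^ky-\sum_{i=0}^{k-1}H_g^iZx'=H_g^{-k}y+\sum_{i=1}^{k}H_g^{-i}Zx'.$$
From now on ``above'' and ``below'' refer to $\theta_g$, unless we say otherwise. Taking $k$ large and using Proposition~\ref{prop:estimates} we obtain:
\begin{equation}\label{eq:divide}
\text{if }Zx'\text{ lies above }a\text{ and below }a',\text{ then }y\text{ lies above }a\text{ and below }a'-\tau.
\end{equation}
The same proposition shows that $x'$ lies above $\alpha$ and below $\alpha+1$. By~(\ref{eq:bound}) the $f$-slopes of $x'$ belong to $[m,\tau]$.

\textsc{Step 2: $y=0$ in case~(\ref{eq:osc}).} With respect to $\theta_f$, the class $x'$ lies above $\alpha-u_0-C$ and below $\alpha+1-u_0$. We apply Proposition~\ref{prop:estimates} for $f$, and return to $\theta_g$. We find that $H_fx'$ lies above $\alpha+m-C$ and below $\alpha+1+\tau+C$. The class $H_gx'$ satisfies these bounds too. By~(\ref{eq:divide}),
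$$y\text{ lies above }\alpha+m-C\text{ and below }\alpha+1+C.$$
The interval $[\alpha+1+C,\alpha+m-C]$ has length greater than $1/M$, so it contains a point of $\frac1M\ZZ$. Proposition~\ref{prop:slices}(b) gives $y=0$.

\textsc{Step 3: $y=0$ in case~(\ref{eq:page}).} Here bounds pass between $\theta_f$ and $\theta_g$ without loss, provided they are integers. We use powers of $H_g$ to make them so. Let $c\in\frac1b\ZZ$ satisfy $c\leq\alpha<c+\frac1b$.

Choose $k\in\ZZ$ with $c+k\tau\in\ZZ$. The class $H_g^kx'$ lies above this integer, for both germs. So $ZH_g^kx'$ lies above the integer $c+k\tau+m$. Applying $H_g^{-k}$ we see that $Zx'$ lies above $c+m$, and hence above $c+2$.

Next choose $k$ with $c+\frac1b+k\tau\in\ZZ$. The class $H_g^kx'$ lies below the integer $c+\frac1b+k\tau+1$. So $ZH_g^kx'$ lies below this integer plus $\lceil\tau\rceil$. Applying $H_g^{-k}$, and using $\lceil\tau\rceil\leq\tau+1-\frac1b$, we see that $Zx'$ lies below $c+2+\tau$.

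By~(\ref{eq:divide}) the class $y$ lies both above and below $c+2$. Proposition~\ref{prop:slices}(b) gives $y=0$.

In both cases $Zx=0$ in $L_j$. The classes $x$ span the part of $L_j\otimes K$ of $g$-slope at least $\tau$, so this contradicts the choice of $\tau$ and $j$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:page} and~\ref{theo:osc}}
The operator $Z$ is invertible on $\calH_{q,q'}$ for $q\neq q'$. By Theorem~\ref{theo:equal} and Lemma~\ref{lem:detect} these summands vanish. So $\Phi$ identifies $\calH^f_q$ with $\calH^g_q$ for every $q$. Their supports correspond under the homeomorphism $\psi$, and hence have the same dimension.

By Proposition~\ref{prop:slices}(d) and Lemma~\ref{lem:detect}, a number $q$ belongs to $Q_j(g)$ if and only if $\calH^g_q$ is non-zero and its support has complex dimension at least $n-j+1$. The same holds for $f$. Thus $Q_j(f)=Q_j(g)$ for all $j$. For $j=1$ this is the equality $m(f)=m(g)$.\qed

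\section{Final Remarks and Open Questions}

The singularity being isolated is essential in Proposition~\ref{prop:generators}. It makes the relative homology of a slice vanish outside the middle degree, and this is what allows a thimble of one slice to bound in the next one without lowering its slope.

Apart from the boundedness required in Proposition~\ref{prop:funct}, the hypothesis on the Milnor fibre, or on the argument, is only used in Steps 2 and 3. There it controls how far $H_f$ moves a cycle across the pages of $g$. Without it our proof does not exclude that $H_f-H_g$ is a non-zero nilpotent operator on a part of equal slopes. A positive answer to the following question would give the Metric Zariski Conjecture for all isolated singularities.

\begin{problem}
Suppose that $V(f)$ and $V(g)$ are ambient bi-Lipschitz equivalent. Can $g$ be joined by a $\mu$-constant family to a germ $g'$ such that some homeomorphism with a tangent map sends $P_f$ onto $P_{g'}$?
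\end{problem}

Indeed, we would have $m(f)=m(g')$ by Theorem~\ref{theo:page}, and $m(g')=m(g)$ by~\cite{BP}.

\end{document}
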